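\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
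\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title[The $b$-conjecture in fixed genus]{The $b$-conjecture in fixed genus for nearly simple ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 3em

\begin{abstract}
We prove the many-profile form of the $b$-conjecture of Goulden and Jackson in every fixed genus and large degree, provided that the ramification indices are bounded, few of them exceed two, and no branch point carries more than a small fraction of the ramification. In this range the normalized $b$-Hurwitz number converges to a universal polynomial with positive coefficients. The proof rests on a set of differential constraints and a topological recursion for $b$-Hurwitz numbers with any number of arbitrary ramification profiles.
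\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hurwitz numbers count branched coverings of the sphere with prescribed ramification. Their generating function is a sum of products of Schur functions, with one factor for each branch point. Replacing Schur functions by zonal polynomials counts the analogous objects on all surfaces, orientable or not. In 1996, Goulden and Jackson \cite{GJ} conjectured that Jack polynomials interpolate between the two counts with non-negative coefficients.

When at most two ramification profiles are prescribed, this deformation is now well understood. Chapuy and Dołęga proved positivity \cite{CD}. For one profile, Chidambaram, Dołęga and Osuga found $\mathcal W$-constraints \cite{CDO1} and, for some weights, a refined topological recursion \cite{CDO2}. These results rely on the remaining branch points entering through a product over the boxes of a Young diagram. In this paper every profile is prescribed, so that no such product is available.

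\subsection{$b$-Hurwitz numbers with arbitrary ramification}

Let $J_\la$ be the integral Jack polynomial with parameter $\alpha=1+b$, written in the power sums $\pp=(p_k)_{k\geq1}$, and let $j_\la$ be its squared norm. For partitions $\mu^1,\dots,\mu^s$ of $n$, define $h_{\mu^1,\dots,\mu^s}(b)$ by
\[
\alpha\, t\partial_t\log\sum_{\la}\frac{t^{|\la|}}{j_\la}\prod_{a=1}^sJ_\la(\pp^a)=\sum_{n\geq1}t^n\sum_{\mu^1,\dots,\mu^s\vdash n}h_{\mu^1,\dots,\mu^s}(b)\prod_{a=1}^sp^a_{\mu^a}.
\]
The \emph{genus} $g\in\frac12\Z$ of the profiles is given by $\sum_a(n-\ell(\mu^a))=2n+2g-2$. It is known \cite{DF,Moz} that
\begin{equation}\label{eq:hj}
h_{\mu^1,\dots,\mu^s}(b)=\sum_{\substack{0\leq j\leq 2g\\ j\equiv 2g \bmod 2}}h_j\,b^j(1+b)^{g-j/2},\qquad h_j\in\Z.
\end{equation}
The value at $b=0$ counts rooted orientable constellations, and the value at $b=1$ counts all rooted constellations \cite{GJ,BD1}.

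The \emph{$b$-conjecture} states that \eqref{eq:hj} has non-negative coefficients in $b$. It was posed for $s=3$ in \cite{GJ}; see \cite{BD1} for arbitrary $s$. Mozgovoy's \emph{refined $b$-conjecture} \cite[Conjecture 2]{Moz} is the stronger statement that all $h_j\geq0$. Both are immediate for $g\leq\frac12$. The general positivity results known to us \cite{LC,CD,BD1} prescribe at most two profiles, and record only the number of parts of the others. For recent work on an operator form of the problem, see \cite{Thi}.

\subsection{Positivity in fixed genus}

In Definition~\ref{def:U} we construct polynomials $\PP_g(\gamma)=\sum_j\PP_{g,j}\gamma^j$ for $g\geq1$. Their coefficients are strictly positive for every $j$ occurring in \eqref{eq:hj}. Our main result is the following.

\begin{introthm}\label{thm:main}
For every $D\geq2$ there is $\delta>0$ with the following property. Fix $g\in\frac12\Z$ with $g\geq1$. Let $s$ be arbitrary, and let $\mu^1,\dots,\mu^s\vdash n$ be profiles of genus $g$ such that
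\begin{enumerate}[label=(\alph*)]
\item every part is at most $D$;
\item each $\mu^a$ has at most $\delta n$ parts greater than $1$;
\item in total, at most $\delta n$ parts are greater than $2$.
\end{enumerate}
Then there is a number $A>0$, depending on the profiles but not on $j$, such that
\[
h_j=\big(\PP_{g,j}+o(1)\big)A\qquad\text{as }n\to\infty,
\]
uniformly in $s$ and in the profiles. In particular, for $n\geq n_0(g,D)$ all the $h_j$ are positive, and the refined $b$-conjecture holds for $\mu^1,\dots,\mu^s$.
\end{introthm}

The constant $\delta$ does not depend on the genus, and no branch point needs to be simple. For every fixed large $s$, the hypotheses hold on an open set of densities of parts. For example, each profile may have about $2n/s$ parts equal to $2$, all other parts being $1$.

The first two universal polynomials are
\[
\PP_1=\frac{1+11\gamma^2}{16},\qquad \PP_{3/2}=\frac{15\gamma\,(17+62\gamma^2)}{256}.
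\]
Thus in genus one $h(b)/h(0)\to1+b+11b^2$. At $b=1$ this gives twelve Klein bottles for each torus, the ratio found by Bender and Canfield for rooted maps \cite{BC}.

\subsection{Differential constraints}

All values of $s$ can be treated by a single generating function. Put $\gamma=\sqrt\alpha-1/\sqrt\alpha$ and
\[
\J_\la(\pp):=\sum_\mu\Big(\frac{\hbar}{\sqrt\alpha}\Big)^{|\mu|-\ell(\mu)}p_\mu\,[p_\mu]J_\la,\qquad \jj_\la:=\Big(\frac{\hbar^2}{\alpha}\Big)^{|\la|}j_\la.
\]
Write $\log\J_\la|_{p_1=1}=\sum_\nu\kk_\nu(\la)p_\nu$, where $\nu$ runs over the non-empty partitions with no part $1$. Define
\[
\tau:=\sum_\la\frac{t^{|\la|}}{\jj_\la}\exp\Big(\sum_\nu q_\nu\kk_\nu(\la)\Big),\qquad t\partial_t\log\tau=:\sum_{g,n}\hbar^{2g-2}t^nH_{g,n}(\qq).
\]
Counting powers of $\hbar$ shows that $H_{g,n}$ is a homogeneous polynomial of degree $2n+2g-2$, where $\deg q_\nu=|\nu|-\ell(\nu)$. If $\bar\mu$ denotes $\mu$ without its parts $1$, then
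\begin{equation}\label{eq:hfromH}
\sum_jh_j\gamma^j=\alpha^{-g}h_{\mu^1,\dots,\mu^s}(b)=\big[p^1_{\bar\mu^1}\cdots p^s_{\bar\mu^s}\big]\,H_{g,n}\big|_{q_\nu=p^1_\nu+\dots+p^s_\nu}.
\end{equation}

\begin{introthm}\label{thm:constraints}
The series $\tau$ is the value at $\yy=0$ of a series $\cZ$ in additional variables $\yy=(y_k)_{k\geq0}$ that satisfies
\begin{equation}\label{eq:constraints}
\Res_{z=0}z^k\,\mathsf T(z)\,\cZ=0,\qquad k\geq0,
\end{equation}
where $\mathsf T(z)$ is the differential operator in $\yy$ defined by \eqref{eq:T}. Together with $\partial_{y_0}\cZ=t\partial_t\cZ$ and $\cZ|_{t=0}=1$, these constraints determine $\cZ$.
\end{introthm}

The operator $\mathsf T(z)$ has the shape of Nekrasov's $qq$-character of type $A_1$ \cite{Nek}, which is a deformed Virasoro current \cite{KP}. The new feature is that the weight of a box depends on the whole diagram. This dependence is governed by one equation with a catalytic variable, see \eqref{eq:chi}. Differential equations of another kind for series with arbitrary profiles were found by Ben Dali \cite{BD2}.

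\subsection{Topological recursion and asymptotics}

In Theorem~\ref{thm:recursion} we solve the constraints by a recursion on the topology. We then follow this recursion up to the dominant singularity in $t$. Let $\qq_0$ be the point where $q_{(2)}=1$ and all other $q_\nu$ vanish; it corresponds to simple $b$-Hurwitz numbers. For $\varrho,\eta>0$, set
\[
\|\qq\|:=\sum_{\nu\neq(2)}|q_\nu|\varrho^{-|\nu|},\qquad \cB:=\{\qq: q_{(2)}=1,\ \|\qq\|<\eta\}.
\]

\begin{introthm}\label{thm:asymptotics}
There are $\varrho,\eta>0$ such that, for every $g\geq1$,
\[
H_{g,n}(\qq)=\big(\PP_g(\gamma)+o(1)\big)\,A_g(\qq)\,n^{\frac52(g-1)}\,t_c(\qq)^{-n}\qquad\text{as }n\to\infty,
\]
uniformly for $\qq\in\cB$ and complex $|\gamma|\leq1$. The functions $t_c$ and $A_g$ do not depend on $\gamma$. They have bounded holomorphic logarithms on $\cB$, which are real for real $\qq$.
\end{introthm}

Theorem~\ref{thm:main} follows by extracting the coefficient \eqref{eq:hfromH} with a cluster expansion.

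Let us indicate the origin of the methods. Nekrasov's equations were used for the asymptotics of discrete $\beta$-ensembles in \cite{BGG1,BGG2}. Our recursion is modelled on that of Chekhov and Eynard \cite{CE}, with a self-consistent potential as in multi-trace matrix models \cite{Bor}. For $b=0$ and finitely many non-trivial parts, asymptotics with the same exponent are due to Zvonkine \cite{Zvo}. For the non-orientable map constants, see \cite{GM}.

\subsection{Outlook}

We do not prove the full $b$-conjecture. The hypotheses of Theorem~\ref{thm:main} force $s$ to be large, so it does not cover the original case $s=3$, whose refined form implies all the others \cite[Lemma 3.11]{Moz}. Theorem~\ref{thm:constraints}, on the other hand, has no restriction on the ramification. Smallness enters in locating the singularity of the spectral curve and in extracting coefficients, and it is natural to ask how far the limit $\PP_g$ persists without it.

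\subsection{Notation}

Our $\gamma$ is $-\mathfrak b$ in the notation of \cite{CDO1}. Contour integrals are counterclockwise and include the factor $(2\pi\mathrm i)^{-1}$. We write $f[X_0,\dots,X_k]$ for the divided difference of $f$, and $f\lesssim f'$ for $f=O(f')$.

\section{Constraints for $b$-Hurwitz numbers with arbitrary ramification}

In this section we compute how $\J_\la$ changes when a box is added to $\la$, and deduce Theorem~\ref{thm:constraints}. Until Corollary~\ref{cor:genus}, statements about Jack polynomials are made for $\alpha,\hbar>0$.

\subsection{Jack polynomials}

The $\J_\la$ are orthogonal, with squared norms $\jj_\la$, for the scalar product in which $p_k$ has adjoint $\hbar^2k\partial_{p_k}$. The box in column $i$ and row $i'$ has content $c=\hbar\big((i-1)\sqrt\alpha-(i'-1)/\sqrt\alpha\big)$. Define polynomials $f_k(c)$ by
\begin{equation}\label{eq:fk}
-\hbar^{-2}\log\Big(1-\frac{\hbar^2}{(z-c)(z-c-\hbar\gamma)}\Big)=\sum_{k\geq0}f_k(c)\,z^{-k-2}.
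\end{equation}
Then $f_0=1$, and $f_k$ is a polynomial in $c,\hbar\gamma,\hbar^2$, homogeneous of degree $k$ in $(c,\hbar)$. Put
\[
\varphi_\la(z):=\hbar^2\sum_{k\geq0}z^{-k-2}\sum_{\square\in\la}f_k(c(\square)),\qquad Y_\la(z):=z\,e^{-\varphi_\la(z)}.
\]
The rational function $Y_\la$ encodes the transition and co-transition measures of $\la$.

\begin{theorem}[\cite{Ker}]\label{thm:Kerov}
There are numbers $\pi_\la(\square)>0$, indexed by the boxes that can be added to $\la$, such that $p_1\J_\la=\sum_\square\pi_\la(\square)\J_{\la+\square}$ and
\[
\frac1{Y_\la(z)}=\sum_{\square\text{ addable}}\frac{\pi_\la(\square)}{z-c(\square)},\qquad
Y_\la(z+\hbar\gamma)=z+\hbar\gamma-\sum_{\square\text{ removable}}\frac{\jj_\la}{\jj_{\la-\square}}\,\frac{\pi_{\la-\square}(\square)}{z-c(\square)}.
\]
\end{theorem}

For any series $\varphi=\sum_{k\geq2}\varphi_kz^{-k}$, we define a linear form $\int$ on polynomials in $z$ by
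\[
\textstyle\int z^k:=M_k:=[z^{-k}]e^{\varphi}.
\]
Thus $M_0=1$ and $M_1=0$. For $\varphi=\varphi_\la$ we have $\int f=\sum_\square\pi_\la(\square)f(c(\square))$.

\subsection{The Nazarov--Sklyanin operator and the weight of a box}

Consider the operator on $\C[\pp,w]$ given by
\[
L\psi:=\sum_{k\geq1}p_k\,[w^{-k}\psi]_{\geq0}+\hbar\gamma\,w\partial_w\psi+\hbar^2\sum_{k\geq1}kw^k\partial_{p_k}\psi,
\]
where $[\,\cdot\,]_{\geq0}$ discards negative powers of $w$. For all $k\geq0$,
\begin{align}
[w^0]L^k\J_\la&=\sum_\square\pi_\la(\square)\,c(\square)^k\,\J_\la,\label{eq:NS}\\
\sum_{i\geq0}p_{i+1}[w^i]L^k\J_\la&=\sum_\square\pi_\la(\square)\,c(\square)^k\,\J_{\la+\square}.\label{eq:CD}
\end{align}
The first identity is the moment form of \cite[Theorem 2]{NS}. The second is \cite[Theorem 4.7]{CD} combined with the Pieri rule above. Both results are recalled in \cite[Section 2]{CDO1}.

Define a series $\chi$ in $w,p_2,p_3,\dots$ by
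\begin{equation}\label{eq:chi}
\chi=1+w\Big(z\chi-\sum_{k\geq2}p_k[w^{-k}\chi]_{\geq0}-\chi{\textstyle\int}z\chi-\hbar\gamma\,w\partial_w\chi-\hbar^2\mathcal D\chi\Big),
\end{equation}
where
\[
\mathcal D:=\sum_{k\geq2}k(w^k-wp_k)\partial_{p_k}-w^2\partial_w.
\]
This equation determines $[w^ip_\nu]\chi$ by induction on $i+|\nu|$, as a polynomial in $z$, the $M_k$, $\hbar\gamma$ and $\hbar^2$. We obtain polynomials $\rr_\nu(z;\varphi)$ of the same kind from
\[
\sum_\nu\rr_\nu(z;\varphi)\,p_\nu:=\log\Big(1+\sum_{k\geq2}p_k\,[w^{k-1}]\chi\Big).
\]
For example, $\rr_{(2)}=z$ and $\rr_{(3)}=z^2-\hbar\gamma z-M_2$.

\begin{proposition}\label{prop:box}
If $\square$ can be added to $\la$, then $\kk_\nu(\la+\square)-\kk_\nu(\la)=\rr_\nu(c(\square);\varphi_\la)$.
\end{proposition}

\begin{proof}
The operator $L$ preserves the total degree, where $\deg w=1$ and $\deg p_k=k$. It is self-adjoint for the positive definite scalar product in which the powers of $w$ are orthonormal. Hence $\J_\la$ is an orthogonal sum of eigenvectors of $L$. By \eqref{eq:NS}, the eigenvalues that occur are the contents of the addable boxes, which are distinct. Write
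\[
\J_\la=\sum_\square\pi_\la(\square)\,\psi_\square,\qquad L\psi_\square=c(\square)\psi_\square.
\]
Then \eqref{eq:NS} and \eqref{eq:CD} give $[w^0]\psi_\square=\J_\la$ and $\sum_ip_{i+1}[w^i]\psi_\square=\J_{\la+\square}$.

Put $\chi_\square=\psi_\square/\J_\la$. Computing $L\J_\la$ in two ways, we find
\[
\hbar^2\sum_{k\geq1}kw^k\partial_{p_k}\log\J_\la=\sum_\square\pi_\la(\square)\,c(\square)\,\chi_\square.
\]
Since $\chi_\square$ is homogeneous of degree zero, the operator $\sum_{k\geq1}kw^k\partial_{p_k}$ acts on it as $\mathcal D$ at $p_1=1$. Therefore the equation $L\psi_\square=c(\square)\psi_\square$, multiplied by $w/\J_\la$, is \eqref{eq:chi} with $z=c(\square)$ and $\varphi=\varphi_\la$. The induction that defines $\chi$ now shows that $\chi_\square|_{p_1=1}$ is the corresponding value of $\chi$. It remains to take the logarithm of $\J_{\la+\square}/\J_\la=\sum_ip_{i+1}[w^i]\chi_\square$.
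\end{proof}

The eigenvectors $\psi_\square$ were studied by Mickler and Moll \cite{MM}, and \eqref{eq:chi} is a relative of Lassalle's recursion for Jack characters \cite{Las}. Its advantage for us is the following bound, in which $\varrho$ does not depend on the power of $\hbar$.

\begin{lemma}\label{lem:bound}
For every $Z\geq1$ there are $\varrho>0$ and constants $C_j$ such that
\[
\big|[\hbar^j]\rr_\nu(z;\varphi)\big|\leq C_j\,\varrho^{-|\nu|}
\]
whenever $|z|\leq Z$, $|\gamma|\leq1$ and $|M_k|\leq Z^k$ for all $k$.
\end{lemma}

\begin{proof}
For $0<\rho<\frac1{20Z}$ and $0<\theta<\frac1{20}$, let $\mathcal A_\rho$ be the Banach algebra of series $\sum a_{ik}w^iz^k$ with norm $\sum|a_{ik}|\rho^iZ^k$. Let $B_{\rho,\theta}$ be the ball $\sum_{k\geq2}|p_k|\rho^{1-k}<\theta$. We claim that, for all such $\rho$ and $\theta$, the coefficient $\chi_j=[\hbar^j]\chi$ is a holomorphic map $B_{\rho,\theta}\to\mathcal A_\rho$, bounded uniformly in $\gamma$ and the $M_k$.

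Each of the operators $wz$, $w\int z(\cdot)$ and $w\sum_{k\geq2}p_k[w^{-k}\,\cdot\,]_{\geq0}$ has norm at most $\frac1{20}$. So at $\hbar=0$ the right-hand side of \eqref{eq:chi} preserves the ball $\|\chi\|\leq2$, and its differential there has norm at most $\frac6{20}$. This proves the claim for $j=0$.

For $j\geq1$, the linearized equation at $\chi_0$ is invertible. It expresses $\chi_j$ through products of earlier terms, $w\partial_w\chi_{j-1}$ and $\mathcal D\chi_{j-2}$. Apply the inductive hypothesis with $\rho'>\rho$ and $\theta'>\theta$. The operator $w\partial_w$ is bounded from $\mathcal A_{\rho'}$ to $\mathcal A_\rho$. Cauchy's inequality gives $\|\partial_{p_k}\chi_{j-2}\|\lesssim(\rho')^{-k}$ on $B_{\rho,\theta}$, so the series $\mathcal D\chi_{j-2}$ converges uniformly in $\mathcal A_\rho$. The claim follows.

Finally, $|\sum_kp_k[w^{k-1}]\chi_0|\leq\frac1{10}$. Hence every coefficient in $\hbar$ of $\sum_\nu\rr_\nu p_\nu$ is bounded on $B_{\rho,\theta}$. This ball contains the polydisc $|p_k|\leq\varrho^k$ for small $\varrho$, and Cauchy's inequality finishes the proof.
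\end{proof}

\subsection{The constraints}

Define
\[
\cZ:=\sum_\la\frac{t^{|\la|}}{\jj_\la}\exp\Big(\sum_\nu q_\nu\kk_\nu(\la)+\sum_{k\geq0}y_k\sum_{\square\in\la}f_k(c(\square))\Big),\qquad \nabla(z):=\sum_{k\geq0}z^{-k-2}\partial_{y_k}.
\]
The operator $\hbar^2\nabla(z)$ multiplies the term indexed by $\la$ by $\varphi_\la(z)$. With the potential $V(z;\varphi):=\sum_\nu q_\nu\rr_\nu(z;\varphi)$, put
\begin{equation}\label{eq:T}
\mathsf T(z;\varphi):=(z+\hbar\gamma)\,e^{-\varphi(z+\hbar\gamma)}+\frac tz\exp\Big(\sum_{k\geq0}y_kf_k(z)\Big)\,e^{\varphi(z)+V(z;\varphi)}.
\end{equation}
The operator $\mathsf T(z)$ is obtained by substituting $\hbar^2\nabla$ for $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:constraints}]
Write the term of $\cZ$ indexed by $\la$ as $a_\la/\jj_\la$, and put $Q_\la(z)=t\exp\big(V(z;\varphi_\la)+\sum_ky_kf_k(z)\big)$. Then
\[
\mathsf T(z)\cZ=\sum_\la\frac{a_\la}{\jj_\la}\Big(Y_\la(z+\hbar\gamma)+\frac{Q_\la(z)}{Y_\la(z)}\Big).
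\]
By Proposition~\ref{prop:box}, $a_{\la+\square}=a_\la Q_\la(c(\square))$. By Theorem~\ref{thm:Kerov}, the pole at $c(\square)$ of the first summand for $\la+\square$ therefore cancels that of the second summand for $\la$. So the coefficient of every monomial in $t,\qq,\yy$ is a polynomial in $z$. Expanding in $\hbar$ gives \eqref{eq:constraints}.

Since $f_0=1$, we have $\partial_{y_0}\cZ=t\partial_t\cZ$. The constraint with $k=0$ then reads
\begin{equation}\label{eq:cutjoin}
\hbar^2\partial_t\cZ=\Res_{z=0}\frac1z\exp\Big(\sum_ky_kf_k(z)\Big)\,e^{\varphi(z)+V(z;\varphi)}\Big|_{\varphi=\hbar^2\nabla}\,\cZ.
\end{equation}
It determines $\cZ$ order by order in $t$.
\end{proof}

We may regard the terms of $\cZ$, divided by $\cZ$, as a formal probability measure on partitions. Put $\mathcal F=\hbar^2\log\cZ$. Then
\begin{equation}\label{eq:cumulant}
\text{the cumulant of }\varphi_\la(z_1),\dots,\varphi_\la(z_l)\text{ equals }\hbar^{2l-2}\,\nabla(z_1)\cdots\nabla(z_l)\mathcal F.
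\end{equation}

\begin{corollary}\label{cor:genus}
The coefficients of $\mathcal F$ are power series in $\hbar\gamma$ and $\hbar^2$. In particular, $H_{g,n}$ is a polynomial in $\gamma$ of degree at most $2g$ and of the parity of $2g$.
\end{corollary}

\begin{proof}
Divide \eqref{eq:cutjoin} by $\cZ$ and express moments through cumulants. By \eqref{eq:cumulant}, $\partial_t\mathcal F$ becomes a series in $\hbar\gamma$, $\hbar^2$, $\qq$, $\yy$ and the $\yy$-derivatives of $\mathcal F$. Now use induction on the power of $t$.
\end{proof}

From now on $\gamma$ is a complex number with $|\gamma|\leq1$. The \emph{correlators} are
\[
W_{g,m}(z_1,\dots,z_m):=[\hbar^{2g}]\,\nabla(z_1)\cdots\nabla(z_m)\mathcal F\big|_{\yy=0}.
\]
They recover the $b$-Hurwitz numbers through
\begin{equation}\label{eq:HfromW}
\sum_nH_{g,n}\,t^n=[z^{-2}]W_{g,1}(z).
\end{equation}

\section{Topological recursion from the constraints}

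In this section we compute the correlators as analytic functions. We set $q_{(2)}=1$, which loses nothing by homogeneity.

Let $\cH$ be the Banach space of series $\sum_{k\geq2}\varphi_kz^{-k}$ with norm $\sum|\varphi_k|4^{-k}$. Let $\mathbb D$ be the disc $|z|\leq6$, and let $\cC$ be the circle $|z|=\frac72$. Fix $R$ large, and apply Lemma~\ref{lem:bound} with $Z=6e^R$. This fixes $\varrho$. Writing $V=\sum_j\hbar^jV_j$, we see that each $V_j$ is holomorphic for $z\in\mathbb D$, $\|\varphi\|<R$ and $\qq\in\cB$, and that
\begin{equation}\label{eq:Vsmall}
V_0=z+O(\|\qq\|),\qquad V_j=O(\|\qq\|)\quad(j\geq1).
\end{equation}
The function $V_0$ does not depend on $\gamma$. We will decrease the radius $\eta$ of $\cB$ finitely many times, always for reasons that involve only $V_0$. Thus $\eta$ will not depend on $g$.

\subsection{The spectral curve}

For $|x|\leq1.1$ and $|S|\leq1.2$, consider the parametrization
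\[
z=S+\xi+x/\xi,\qquad \sigma:=\xi-x/\xi,\qquad \sigma^2=(z-S)^2-4x.
\]
Let $I$ be the segment with endpoints $z_\pm=S\pm2\sqrt x$; it lies inside $\cC$. We view $\xi$ and $\sigma$ as functions on $\C\setminus I$, with $\xi\sim z$ at infinity. By the symmetry $\xi\mapsto x/\xi$, there is an expansion
\[
V_0(z;\varphi)=v_0+v(\xi)+v(x/\xi),\qquad v(\xi)=\sum_{k\geq1}v_k\xi^k,
\]
where $v$ converges for $|\xi|<4$. We impose the following equations on $(S,\varphi)$:
\begin{equation}\label{eq:curve}
S=xv_1,\qquad z\,e^{-\varphi(z)}=\xi\,e^{v(x/\xi)}.
\end{equation}

\begin{lemma}\label{lem:curve}
For $R$ large and $\eta$ small, \eqref{eq:curve} has a solution that is holomorphic in $|x|\leq1.1$ and $\qq\in\cB$. It is $O(\|\qq\|)$-close to the solution $S=x$, $v(\xi)=\xi$ at $\qq_0$. After the change of variable $t=xe^{-v_0}$, the Taylor series of $\varphi$ is $W_{0,1}$.
\end{lemma}

\begin{proof}
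Take the logarithm of the second equation. Its coefficient of $z^{-1}$ is the first equation, so \eqref{eq:curve} is a fixed point problem in $\C\times\cH$. At $\qq_0$ we have $v(\xi)=\xi$ for every $(S,\varphi)$. The system then says that $S=x$ and that $\varphi$ is an explicit function of $S$ and $x$. We take $R$ larger than the supremum of the norms of these functions. The linearization is unipotent, so the implicit function theorem applies.

Put
\[
Y:=\xi\,e^{v(x/\xi)},\qquad \tilde Y:=\frac x\xi\,e^{v(\xi)}=\frac{t\,e^{V_0}}{Y}.
\]
The sum $T:=Y+\tilde Y$ is invariant under $\xi\mapsto x/\xi$, hence holomorphic on $\mathbb D$. This is \eqref{eq:constraints}, divided by $\cZ$, at $\hbar=0$ and $\yy=0$. That equation determines $W_{0,1}$ order by order in $t$.
\end{proof}

For the same reason, $N:=(Y-\tilde Y)/\sigma$ is holomorphic on $\mathbb D$. We record that
\begin{equation}\label{eq:YTN}
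2Y=T+\sigma N,\qquad 2\tilde Y=T-\sigma N.
\end{equation}
At $\qq_0$ we have $t=xe^{-x}$, and at the point $z=x+2\sqrt x\cos\vartheta$ of $I$,
\begin{equation}\label{eq:N}
N=e^{\sqrt x\cos\vartheta}\,\frac{\sin(\vartheta-\sqrt x\sin\vartheta)}{\sin\vartheta}.
\end{equation}
Suppose that $|x|\leq1$. For $0<\vartheta<\pi$ we have $|\sqrt x\sin\vartheta|<\dist(\vartheta,\pi\Z)$, so $N\neq0$. At the endpoints, $N=e^{\pm\sqrt x}(1\mp\sqrt x)$. Thus $N$ vanishes on $I$ only when $x=1$. In that case its only zero on $I$ is $z_+=3$, where $N'=-e/6$.

\subsection{The recursion}

Let $J=(z_1,\dots,z_m)$, with $(g,m)\neq(0,0)$. Apply $\nabla(z_1)\cdots\nabla(z_m)$ to $\cZ^{-1}\mathsf T(z)\cZ$, set $\yy=0$, and extract the coefficient of $\hbar^{2g}$.

To describe the result, expand \eqref{eq:T} in powers of $\hbar$ and of $\varphi-W_{0,1}$, and use \eqref{eq:cumulant} and \eqref{eq:fk}. The differentials of $V_j$ with respect to $\varphi$ are bounded multilinear forms on $\cH$. By Cauchy's formula, they are integrals over powers of $\cC$ against bounded kernels. We obtain a finite sum of terms. Up to integration over $\cC$, each term is a uniformly bounded function times a product of factors of three kinds:
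\begin{enumerate}[label=(F\arabic*)]
\item $\hbar^{2g'+2l-2+j}\,\partial^jW_{g',l+|J'|}(\,\cdot\,,J')$, with $l\geq1$ and $J'\subset J$, the correlator $W_{0,1}$ being excluded. Each of the first $l$ arguments equals $z$ or lies on $\cC$, and the $j$ derivatives act on arguments equal to $z$.
\item $\hbar^j(z-z_i)^{-2-j}$, with $j\geq0$.
\item $\hbar^jY^{(j)}(z)$ or $\hbar^j$, with $j\geq1$.
\end{enumerate}
Every $z_i$ occurs in exactly one factor, and the powers of $\hbar$ add up to $2g$. We define the \emph{order} of these factors to be $l+j$, $1+j$ and $j$ respectively. The order of a term is the sum of the orders of its factors.

The terms consisting of a single factor (F1) of order one are those that involve $W:=W_{g,m+1}(\,\cdot\,,J)$. Let $E_{g,m}(z,J)$ be the sum of all other terms. It involves only correlators $W_{g',m'}$ with $2g'+m'\leq2g+m$. The constraints say that
\begin{equation}\label{eq:loop}
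(\tilde Y-Y)\,W+\tilde Y\,dV_0(W)+E_{g,m}
\end{equation}
has no pole at $z=0$, order by order in $t$. Here $dV_0$ is the differential in $\varphi$ at $W_{0,1}$. For example,
\begin{equation}\label{eq:Eunstable}
E_{0,1}=\frac{\tilde Y}{(z-z_1)^2},\qquad E_{\frac12,0}=\gamma Y'+\tilde YV_1.
\end{equation}

For $f$ holomorphic on $U\setminus I$, where $U$ is a neighbourhood of $I$, put
\[
[f]_-(z_0):=\oint\frac{f(z)\,dz}{z_0-z}.
\]
The contour surrounds $I$ closely and leaves $z_0$ outside. If $f$ is holomorphic and bounded on a fixed neighbourhood of $I$, then $[\sigma f]_-$ is bounded on $\C\setminus I$, as one sees by moving the contour past $z_0$. Hence, by \eqref{eq:Vsmall},
\begin{equation}\label{eq:K}
\cK\psi:=-\frac1{2\sigma}\big[\sigma\,dV_0(\psi)\big]_-\qquad\text{satisfies}\qquad|\cK\psi(z)|\lesssim\frac{\|\qq\|\,\|\psi\|}{|\sigma(z)|}.
\end{equation}
We take $\eta$ so small that $\cK$ has norm at most $\frac12$ on $\cH$.

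\begin{theorem}\label{thm:recursion}
The recursion
\begin{equation}\label{eq:recursion}
W_{g,m+1}(\,\cdot\,,J)=(1-\cK)^{-1}W^\circ,\qquad W^\circ:=\frac1\sigma\Big[\frac{E_{g,m}(\,\cdot\,,J)}{N}\Big]_-,
\end{equation}
defines functions that are holomorphic in their arguments off $I$, and in $(x,\qq)$ wherever $N$ has no zero on $I$. Their Taylor series in $t$ are the correlators.
\end{theorem}

\begin{proof}
Holomorphy follows by induction on $2g+m$, from the contour integrals and the identity $W=W^\circ+\cK W$. Since $\sigma W=O(1/z)$, this identity says that
\[
\sigma\big(W+\tfrac12dV_0(W)\big)-E_{g,m}/N
\]
extends holomorphically across $I$. Multiplying by $-N$ and using \eqref{eq:YTN}, we see that \eqref{eq:loop} does too. As $t\to0$, the segment $I$ shrinks to the origin, so the Taylor coefficients of \eqref{eq:loop} have no pole there. At $t=0$ the linear part of \eqref{eq:loop} is $-zW$. Hence this condition has only one solution in $z^{-2}\C[z^{-1}][[t]]$.
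\end{proof}

\section{The recursion at the critical point}

We now let $t$ approach its dominant singularity. There the recursion \eqref{eq:recursion} has a scaling limit that does not depend on $\qq$ and is visibly positive.

\subsection{The critical point}

The function $t(x)$ is a small perturbation of $xe^{-x}$. It therefore has a non-degenerate critical point $x_c(\qq)$ near $1$, with critical value $t_c(\qq)$. For $x$ near $1$, the function $N$ has exactly one zero $z_*$ in a fixed neighbourhood of $I$, and this zero is simple. Define $\kappa$ by
\[
\kappa^2:=z_*-z_+ .
\]

\begin{lemma}\label{lem:critical}
For small $\eta$ and $\varepsilon$, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item As $x\to x_c$, we have $\kappa^4\sim a(\qq)(1-t/t_c)$, where $a$ is holomorphic and $a(\qq_0)=18$.
\item The function $x(t)$ continues analytically to
\[
\Delta:=\{t\neq t_c:\ |t/t_c|\leq1+\varepsilon,\ |\arg(1-t/t_c)|\leq\tfrac{3\pi}4\}.
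\]
For $t\in\Delta$, the function $N$ has no zero on $I$. Near $t_c$, we have $|\arg\kappa^2|\leq\frac{2\pi}5$.
\item For $k\geq3$, we have $-\partial_{q_{(k)}}\log t_c(\qq_0)=k^k/k!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first show that $\kappa=0$ at $x_c$. Let $\psi=\partial_x\varphi$, taken at fixed $z$ and at $x=x_c$. The two boundary values of $Y$ on $I$ have product $te^{V_0}$, and $\partial_xt=0$. Hence the two boundary values of $\psi$ have sum $-dV_0(\psi)$. Thus the bounded function $\sigma(\psi+\frac12dV_0(\psi))$ has no jump across $I$. This gives $\psi=\cK\psi$, and so $\psi=0$. Now differentiate $2Y=T+\sigma N$ in $x$. Since $\partial_xz_+$ is close to $2$, the derivative $\partial_x\sigma$ is unbounded at $z_+$. Therefore $N(z_+)=0$.

At $\qq_0$, formula \eqref{eq:N} gives $\kappa^2\sim3(1-x)$, while $1-t/t_c\sim\frac12(1-x)^2$. By perturbation, $\kappa^2/(x_c-x)$ and $(1-t/t_c)/(x_c-x)^2$ are holomorphic near $x_c$, and close to $3$ and $\frac12$.

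(b) Near $t_c$, these expansions give the continuation and the bound on $\arg\kappa^2$. The segment $I$ leaves $z_+$ in a direction close to that of the negative real axis, so $\dist(z_*,I)=|\kappa|^2>0$. For the rest of $\Delta$, note that at $\qq_0$ we have $x=\sum_nn^{n-1}t^n/n!$. This has modulus less than $1$ when $|t|\leq t_c$ and $t\neq t_c$. The claim follows from \eqref{eq:N}, the implicit function theorem and compactness.

(c) At $\pp=0$ and $\hbar=0$, equation \eqref{eq:chi} gives $\int\chi=1$ and $w\chi=(z_0-z)^{-1}$, where $z_0=w^{-1}+\int z\chi$. It follows that $w=1/Y(z_0)$. At $\qq_0$ and $x=1$, write $z_0=1+\zeta+\zeta^{-1}$ with $\zeta$ small. Then
\[
w=\zeta e^{-\zeta},\qquad w\chi=\frac{\zeta}{1-\zeta^2}\sum_{i\in\Z}\zeta^{|i|}\xi^i .
\]
To first order in $q_{(k)}$ we have $V_0=z+q_{(k)}[w^k](w\chi)$. Since $\log t=\log x-v_0$ and $S=xv_1$, we obtain
\[
-\partial_{q_{(k)}}\log t_c=[w^k]\big([\xi^0]+[\xi^1]\big)w\chi=[w^k]\frac{\zeta}{1-\zeta}=\frac{k^k}{k!}.\qedhere
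\]
\end{proof}

\subsection{The universal polynomials}

\begin{definition}\label{def:U}
Set $U_{0,1}=0$, set $U_{g,m}=0$ for $g<0$, and put
\[
U_{0,2}=\frac1{4\sqrt{X_1}\sqrt{X_2}\,(\sqrt{X_1}+\sqrt{X_2})^2},\qquad U_{\frac12,1}=\frac\gamma{4X}+\frac{\gamma}{2\sqrt X(1+\sqrt X)}.
\]
For $J=(X_1,\dots,X_m)$ and $2g+m\geq2$, define
\begin{align*}
\mathcal E_{g,m}(X)&:=-\gamma\,\partial_XU_{g-\frac12,m+1}(X,J)+U_{g-1,m+2}(X,X,J)\\
&\qquad+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}U_{g_1,|J_1|+1}(X,J_1)\,U_{g_2,|J_2|+1}(X,J_2),\\
U_{g,m+1}(X,J)&:=-\frac1{\sqrt X}\Big(\mathcal E_{g,m}[X,1]+\sum_{i=1}^mU_{g,m}(\,\cdot\,,J\setminus X_i)[X,1,X_i,X_i]\Big).
\end{align*}
For $g\geq1$, we set $\PP_g(\gamma):=\mathcal E_{g,0}(1)$.
\end{definition}

\begin{lemma}\label{lem:Ppositive}
We have $\PP_{g,j}>0$ whenever $0\leq j\leq2g$ and $j\equiv2g\bmod2$.
\end{lemma}

\begin{proof}
Call a function of $m$ variables \emph{positive} if it is the Laplace transform of a non-zero non-negative measure on $(0,\infty)^m$. The functions $X^{-1/2}$ and $e^{-u\sqrt X}$, for $u>0$, are positive. Integrating over $u$ shows that $U_{0,2}$ and $U_{\frac12,1}/\gamma$ are positive.

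Positivity is preserved by sums, by products, by $-\partial_X$, by identifying two variables and by setting a variable equal to $1$. It is also preserved by minus a divided difference of odd order. Indeed, the divided difference of $e^{-LX}$ at $X_0,\dots,X_k$ is $(-1)^k$ times the integral of $e^{-\sum L_iX_i}$ over the simplex $\sum L_i=L$.

So in Definition~\ref{def:U}, the coefficient of $\gamma^j$ in each term is positive or zero. By induction, at least one term contributes. For $j\geq1$ it is the term with $\partial_X$. For $j=0$ and $g\geq1$ it is the term with $U_{g-1,m+2}$. For $g=0$ it is the sum over $i$.
\end{proof}

\subsection{The scaling limit}

Let $t\to t_c$ in $\Delta$, and take $|\arg\kappa|\leq\frac\pi5$. All estimates below are uniform in $\qq\in\cB$ and $|\gamma|\leq1$. For $z=z_++\kappa^2X$ with $X$ bounded,
\begin{equation}\label{eq:local}
Y,\tilde Y\to Y_c,\qquad \sigma\sim\sigma_c\,\kappa\sqrt X,\qquad N\sim N_c\,\kappa^2(1-X).
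\end{equation}
Here $\sqrt X$ is cut along the ray containing the image of $I$, and $\sqrt1=1$. The constants $Y_c,\sigma_c,N_c$ are holomorphic in $\qq$, and equal $e$, $2$ and $e/6$ at $\qq_0$. Put $\beta:=\sigma_cN_c/Y_c$.

For small $c>0$, let
\[
\Omega_c:=\{z\in\mathbb D:\ \dist(z,I)\geq c\max(|z-z_+|,|\kappa|^2)\}.
\]
This region contains $\cC$ and $z_*$. Write $d=|z-z_+|^{1/2}$ and $d_i=|z_i-z_+|^{1/2}$. On $\Omega_c$ we have $|\kappa|\lesssim d\lesssim1$ and $|\sigma|\asymp d$.

\begin{proposition}\label{prop:scaling}
For every small $c$, the following bounds hold when all arguments lie in $\Omega_c$:
\[
|W_{0,2}|\lesssim\frac1{d_1d_2(d_1+d_2)^2},\qquad |W_{\frac12,1}|\lesssim\frac1{d_1^2},\qquad |W_{g,m}|\lesssim\frac{|\kappa|^{10-10g-4m}}{d_1^3\cdots d_m^3}\quad(2g+m>2).
\]
Moreover, for $(g,m)\neq(0,1)$ and $z_i=z_++\kappa^2X_i\in\Omega_c$, we have
\begin{equation}\label{eq:limit}
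(\beta\kappa^5)^{2g-2+m}\kappa^{2m}\,W_{g,m}(z_1,\dots,z_m)=U_{g,m}(X_1,\dots,X_m)+o(1),
\end{equation}
uniformly for bounded $X_i$.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, the difference $W-W^\circ$ in \eqref{eq:recursion} is $O(d^{-1}\sup_\cC|W^\circ|)$. If $W^\circ$ obeys the stated bound, then so does this difference, and it is negligible in \eqref{eq:limit}. It therefore suffices to treat $W^\circ$.

\emph{The initial cases.} By \eqref{eq:Eunstable} and \eqref{eq:YTN},
\[
W^\circ_{0,2}=\frac{x\,\xi_1\xi_2}{\sigma(z_1)\sigma(z_2)(\xi_1\xi_2-x)^2},\qquad
W^\circ_{\frac12,1}=\frac1{2\sigma}\Big[\gamma\sigma'+\gamma\sigma\frac{N'}N-\sigma V_1\Big]_-.
\]
On $\Omega_c$ we have $|\xi/\sqrt x|-1\gtrsim d$, which gives the first bound. The function $N'/N-(z-z_*)^{-1}$ is holomorphic and bounded on a fixed neighbourhood of $I$. Hence
\[
W^\circ_{\frac12,1}=\frac\gamma{2\sigma}\big(\sigma'+\sigma[z,z_*]\big)+O(d^{-1}).
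\]
Both $\sigma'$ and $\sigma[z,z_*]$ are $O(d^{-1})$, which gives the second bound. In both cases \eqref{eq:limit} follows from \eqref{eq:local}.

\emph{The bound.} We now treat $W_{g,m+1}(z_0,J)$ for $2g+m\geq2$, by induction on $2g+m$. Let $z_0,\dots,z_m\in\Omega_{2c}$. We integrate over the inner boundary $\Gamma$ of $\Omega_c$, which encloses no zero of $N$. For $z\in\Gamma$ we have
\[
|N(z)|\asymp d^2,\qquad |z-z_i|\gtrsim d^2+d_i^2.
\]
By Cauchy's inequality in $\Omega_{c/2}$, each derivative in $z$ costs a factor $O(d^{-2})$. Also $Y'=O(1)$, by \eqref{eq:YTN} and $\sigma N=O(d^3)$.

Normalize the factors (F1)--(F3) as follows: replace $\hbar$ by $|\kappa|^5$, and multiply by $|\kappa|^4d_i^3$ for each $z_i$ that occurs. Put $\epsilon=|\kappa|^4/d$, so that $|\kappa|^5d^{-2}\lesssim\epsilon$ and $|\kappa|^6d^{-3}\lesssim\epsilon$. The normalized factors are bounded, up to constants, as follows.
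\[
\begin{array}{l|l}
\text{factor}&\text{bound}\\ \hline
\text{(F1) with }2g'+l+|J'|>2&(|\kappa|^6d^{-3})^l\,(|\kappa|^5d^{-2})^j\\
\text{(F1) with }W_{\frac12,1},\text{ or with }W_{0,2}\text{ and }l=2&(|\kappa|^5d^{-2})^{l+j}\\
\text{(F1) with }W_{0,2}\text{ and }l=1;\ \text{(F2)}&\epsilon\,(|\kappa|^5d^{-2})^j\\
\text{(F3)}&d^2\,(|\kappa|^5d^{-2})^j
\end{array}
\]
Thus a factor of order $k$ is $O(\epsilon^k)$. Terms of order one occur in $E_{g,m}$ only in the two cases \eqref{eq:Eunstable}. Consequently,
\begin{equation}\label{eq:Ebound}
|E_{g,m}(z,J)|\lesssim\frac{|\kappa|^{8-10g-4m}}{d^2\,d_1^3\cdots d_m^3}\qquad(z\in\Gamma).
\end{equation}
Insert this into \eqref{eq:recursion}. Since $\int_\Gamma d^{-4}|dz|\lesssim|\kappa|^{-2}$, we obtain
\[
|W^\circ(z_0,J)|\lesssim|\kappa|^{6-10g-4m}\prod_{i=0}^md_i^{-3},
\]
as required.

\emph{The limit.} Suppose that $d$ and all the $d_i$ are comparable to $|\kappa|$, so that $\epsilon\asymp|\kappa|^3$. Terms of order at least three are $o(\epsilon^2)$. So are terms with a factor (F3) or with an argument on $\cC$, since these gain at least one power of $\kappa$. The remaining terms come from expanding
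\[
Y\,e^{-(\varphi-W_{0,1})(z+\hbar\gamma)}+\tilde Y\,e^{(\varphi-W_{0,1})(z)+\sum_ky_kf_k(z)}
\]
to second order. By \eqref{eq:local} and the inductive hypothesis,
\begin{equation}\label{eq:Elimit}
\frac{(\beta\kappa^5)^{2g-2+m}\kappa^{2m+4}}{Y_c}\,E_{g,m}=\mathcal E_{g,m}(X)+\sum_{i=1}^m\frac{U_{g,m}(X,J\setminus X_i)}{(X-X_i)^2}+\mathcal R(X)+o(1).
\end{equation}
Here $\mathcal R$ collects the terms made of factors (F2) alone. It is a rational function of $X$ that vanishes at infinity and has poles only at the $X_i$.

By \eqref{eq:Ebound}, the rescaled integrand in \eqref{eq:recursion} is $O(|X|^{-2})$, so we may pass to the limit under the integral. This amounts to integrating \eqref{eq:Elimit} around the cut against
\[
\frac{dX}{\sqrt{X_0}\,(X-1)(X-X_0)}.
\]
The term $\mathcal R$ is holomorphic inside the contour and contributes zero. For the other terms we close the contour on the outside. The residues at $X_0$, $1$ and $X_i$ give the divided differences in Definition~\ref{def:U}. This proves \eqref{eq:limit}.
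\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Take $m=0$, $g\geq1$ and $z_0\in\cC$ in \eqref{eq:recursion}. The bound \eqref{eq:Ebound} again lets us pass to the limit, and $\oint\mathcal E_{g,0}(X)(1-X)^{-1}dX=\PP_g$. Hence
\[
W^\circ(z_0)=\frac{Y_c}{N_c}\,\beta^{2-2g}\kappa^{6-10g}\,\frac{\PP_g(\gamma)+o(1)}{\sigma(z_0)(z_0-z_+)}.
\]
Define
\[
A_*(\qq):=\frac{Y_c}{N_c}\,[z^{-2}]\,(1-\cK)^{-1}\frac1{\sigma(z)(z-z_+)}\bigg|_{x=x_c},
\]
so that $A_*(\qq_0)=6$. By \eqref{eq:HfromW} and Lemma~\ref{lem:critical}(a),
\[
\sum_nH_{g,n}t^n=\big(\PP_g(\gamma)+o(1)\big)\,A_*\,\beta^{2-2g}\,\big(a\,(1-t/t_c)\big)^{\frac{3-5g}2}
\]
as $t\to t_c$ in $\Delta$. By Theorem~\ref{thm:recursion} and Lemma~\ref{lem:critical}(b), the left-hand side is analytic in $\Delta$ and uniformly bounded away from $t_c$. We apply the transfer theorem of Flajolet and Odlyzko \cite{FO}, whose proof by Cauchy's formula is uniform in parameters. It gives the result with
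\[
A_g=\frac{A_*\,\beta^{2-2g}\,a^{(3-5g)/2}}{\Gamma\big(\frac{5g-3}2\big)}.
\]
The functions $t_c,A_*,\beta,a$ are holomorphic in $\qq$, independent of $\gamma$, and real for real $\qq$. For small $\eta$ they are close to $e^{-1},6,\frac13,18$, which proves the last assertion.
\end{proof}

\section{Positivity of $b$-Hurwitz numbers}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:asymptotics}. Fix $D$ and $g$, and let $\mu^1,\dots,\mu^s$ satisfy hypotheses (a)--(c). We choose $\delta$ small in terms of $D$, and then $n$ large in terms of $g$ and $D$.

\subsection{Clusters}

Let $\cM$ be the set of all parts greater than $1$ of all the profiles, equal parts being distinguished. Then $|\cM|\leq2n+2g\leq3n$. A \emph{cluster} is a non-empty subset of $\cM$ contained in a single profile. It is \emph{trivial} if it consists of one part equal to $2$. If the parts of a cluster $K$ form the partition $\nu$, we put $\partial_K:=|\Aut\nu|\,\partial_{q_\nu}$.

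For $\cN\subset\cM$ and a holomorphic function $f$ on $\cB$, define a polynomial in $u$ by
\[
\langle f\rangle_\cN:=\sum_\Pi u^{r(\Pi)}\Big(\prod_{K\in\Pi\text{ non-trivial}}\partial_K\Big)f(\qq_0).
\]
The sum is over the set partitions $\Pi$ of $\cN$ into clusters, and $r(\Pi)$ is the number of trivial ones. We write $f_\cN$ for the value at $u=0$.

\begin{lemma}\label{lem:integral}
We have
\[
\prod_{a=1}^s|\Aut\bar\mu^a|\cdot\sum_jh_j\gamma^j=\int_0^\infty e^{-u}\,\langle H_{g,n}\rangle_\cM\,du.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hfromH} and the chain rule, the left-hand side is the value at $\qq=0$ of $\sum_\Pi\prod_{K\in\Pi}\partial_KH_{g,n}$. Apply the non-trivial clusters first, and set $q_\nu=0$ for $\nu\neq(2)$. By homogeneity, what remains is a monomial of degree $r=r(\Pi)$ in $q_{(2)}$. Its $r$-th derivative is its value at $\qq_0$ times $r!=\int_0^\infty e^{-u}u^rdu$.
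\end{proof}

\subsection{The cluster expansion}

Put
\[
\Phi(\qq):=n\log\frac{t_c(\qq_0)}{t_c(\qq)}+\log\frac{A_g(\qq)}{A_g(\qq_0)},\qquad \Xi_\cN:=\langle e^\Phi\rangle_\cN.
\]
For $\eta$ small and $n$ large we have $|\Phi|\leq n$ on $\cB$. For $v\in\cM$, put $\omega_v=u$ if $v$ equals $2$, and $\omega_v=\Phi_{\{v\}}$ otherwise. In the second case $\omega_v\geq n$, by Lemma~\ref{lem:critical}(c). The next proof follows Dobrushin's inductive method for polymer models \cite{Dob}.

\begin{lemma}\label{lem:cluster}
Let $u\in\C$ with $|u|\geq n/10$. For all $v\in\cN\subset\cM$, and every bounded holomorphic $f$ on $\cB$,
\[
\Big|\frac{\Xi_\cN}{\omega_v\,\Xi_{\cN\setminus v}}-1\Big|\leq\frac12,\qquad \big|\langle fe^\Phi\rangle_\cM\big|\leq2\sup_\cB|f|\cdot|\Xi_\cM|.
\]
\end{lemma}

\begin{proof}
Give a cluster the weight $\wt(K):=|K|!\,(20\varrho^{-D}/n)^{|K|}$. If $B$ is the disjoint union of non-trivial clusters $K_1,\dots,K_l$, then Cauchy's inequality gives
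\[
\Big(\frac{20}n\Big)^{|B|}\big|\partial_{K_1}\cdots\partial_{K_l}f(\qq_0)\big|\leq\sup_\cB|f|\cdot\Big(\frac l\eta\Big)^l\prod_{i=1}^l\wt(K_i).
\]
By hypothesis (b), at most $(\delta n)^{k-1}/(k-1)!$ clusters of size $k$ contain a given $v$. By hypothesis (c), at most $\delta n$ non-trivial clusters have size one. Hence, with constants depending only on $D$,
\[
\wt(\{v\})=O\Big(\frac1n\Big),\qquad\sum_{K\ni v,\ |K|\geq2}\wt(K)=O\Big(\frac\delta n\Big),\qquad\sum_{K\text{ non-trivial}}\wt(K)=O(\delta).
\]
For small $\delta$, it follows that
\begin{align}
\sum_{B\ni v,\ |B|\geq2}\Big(\frac{20}n\Big)^{|B|}|\Phi_B|&\leq O(\delta)+O(1)\sum_{l\geq2}\frac{(l/\eta)^l}{(l-1)!}\,O(\delta)^{l-1}\leq\frac12,\label{eq:small1}\\
\sum_{B\subset\cM}\Big(\frac{20}n\Big)^{|B|}|f_B|&\leq\sup_\cB|f|\sum_{l\geq0}\frac{(l/\eta)^l}{l!}\,O(\delta)^l\leq2\sup_\cB|f|.\label{eq:small2}
\end{align}

We have $\Xi_\emptyset=1$, and the Leibniz rule gives
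\[
\Xi_\cN=\omega_v\,\Xi_{\cN\setminus v}+\sum_{\substack{v\in B\subset\cN\\|B|\geq2}}\Phi_B\,\Xi_{\cN\setminus B},\qquad \langle fe^\Phi\rangle_\cM=\sum_{B\subset\cM}f_B\,\Xi_{\cM\setminus B}.
\]
Assume the first inequality of the lemma for all proper subsets of $\cN$. Since every $\omega_v$ has modulus at least $n/10$, it yields $|\Xi_{\cN\setminus B}|\leq(20/n)^{|B|-1}|\Xi_{\cN\setminus v}|$. Then \eqref{eq:small1} proves it for $\cN$. The second inequality follows in the same way from \eqref{eq:small2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:asymptotics} and Cauchy's formula in $\gamma$,
\[
[\gamma^j]H_{g,n}=c_n\,(\PP_{g,j}+f)\,e^\Phi\qquad\text{on }\cB.
\]
Here $c_n>0$ does not depend on $j$, and $f$ is holomorphic with $\sup_\cB|f|\to0$. By Lemma~\ref{lem:integral}, up to a positive factor independent of $j$, the number $h_j$ equals
\begin{equation}\label{eq:final}
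\int_0^\infty e^{-u}\big(\PP_{g,j}\,\Xi_\cM+\langle fe^\Phi\rangle_\cM\big)\,du.
\end{equation}
Let $r$ be the number of parts equal to $2$, and let $\omega>0$ be the product of the $\omega_v$ over the other elements of $\cM$. Then $r\geq2n-D\delta n\geq1.9n$ and $|\cM|\leq r+\delta n$.

For real $u\geq n/10$, the ratios in Lemma~\ref{lem:cluster} are real, so $\Xi_\cM\geq2^{-|\cM|}\omega u^r$. Therefore
\[
A':=\int_{n/10}^\infty e^{-u}\,\Xi_\cM\,du\geq2^{-|\cM|-1}\,\omega\,r!.
\]
By the same lemma, the range $u\geq n/10$ contributes $(\PP_{g,j}+o(1))A'$ to \eqref{eq:final}.

On the circle $|u|=n/10$, Lemma~\ref{lem:cluster} bounds the bracket in \eqref{eq:final} by a constant times $(3/2)^{|\cM|}\omega\,(n/10)^r$. The bracket is a polynomial in $u$, so the same bound holds inside the circle. Relative to $A'$, the range $u<n/10$ thus contributes at most a constant times
\[
3^{r+\delta n}\Big(\frac{e\,n}{10\,r}\Big)^r\leq3^{\delta n}\,2^{-r}=o(1).
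\]
Hence \eqref{eq:final} equals $(\PP_{g,j}+o(1))A'$, uniformly in the profiles. By Lemma~\ref{lem:Ppositive}, every $h_j$ is positive for large $n$.
\end{proof}

\end{document}
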